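# Threshold asymptotics for Schrödinger operators with an arbitrary inverse-square tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skibsted and Wang showed that the resolvent and the phase shifts oscillate at zero energy when a radial potential has a supercritical tail $-\gamma/r^2$. They left the non-radial case open. We treat all potentials $q(\omega)/r^2+O(r^{-2-\epsilon})$ in dimension $d\ge2$, with no assumption on the angular spectrum and none on zero resonances or zero eigenvalues. A single finite unitary matrix governs the oscillation of the resolvent, the oscillation of the scattering matrix and the positions of the negative eigenvalues. All remainders save a power of the energy. We also show that, with two oscillating channels, there may be no asymptotically geometric subsequence of eigenvalues.

## 1. Introduction and results

Let $d\ge2$, $x=r\omega$ and $H=-\Delta+W$ on $L^2(\mathbb R^d)$. We assume throughout that $W$ is real, that $|W|1_{r<1}$ is infinitesimally form bounded with respect to $-\Delta$, and that
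$$W(x)=\frac{q(\omega)}{r^2}+V(x),\qquad |V(x)|\le Cr^{-2-\epsilon}\quad(r\ge1),$$
with $q\in L^\infty(S^{d-1})$ real and $\epsilon>0$. After scaling, this includes the potential of any neutral finite system of point charges in $\mathbb R^3$.

Let $e_1,e_2,\dots$ be a real orthonormal eigenbasis of
$$A=-\Delta_{S^{d-1}}+q+(d-2)^2/4,$$
with eigenvalues $\nu_1^2\le\nu_2^2\le\cdots$. Let $n$ be the number of nonpositive eigenvalues. For $j\le n$ write $\nu_j=-i\sigma_j$ with $\sigma_j\ge0$. For $j>n$ take $\nu_j>0$, and put $\nu_*=\nu_{n+1}$.

### Previous results

For radial $W$, Skibsted and Wang [SW] proved that the resolvent in a supercritical angular momentum sector is a constant plus an oscillating rank-one term. Their expansion holds in cones that avoid the negative axis. At energy of size $k^2$, its error in $\mathcal B(L^2_s,L^2_{-s})$ is $O(k^\beta)$ for $\beta<s-1\le\epsilon/2$, $\beta\le2$. They also found the phase shift up to $o(1)$. They note that the non-radial case requires an analysis of the interactions between different oscillations and resonant states, which they do not carry out.

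The non-radial results of [Wa, JNW, GH, Va] concern the regime in which $A$ has no negative eigenvalue. As I recall, so do the critical-decay expansions in [SW2], which I was unable to consult.

When $A$ has negative eigenvalues, Hassell and Marshall [HM], improving on [KiS], determined the eigenvalue counting function up to $O(1)$, under weaker decay than ours. They also proved that the eigenvalues are asymptotically geometric if $d=3$, $n=1$, $W$ is smooth and $V$ has compact support. Multichannel threshold oscillations appear in the physics literature [GD, Ga]. I know of no earlier proof of resolvent or scattering asymptotics for general non-radial $W$ in this regime.

### Threshold data

Put $X_\mu=\langle x\rangle^{-1-\mu}L^2$ and $Y_\mu=\langle x\rangle^{1+\mu}L^2$, so that $L^2_s=X_{s-1}$ and $L^2_{-s}=Y_{s-1}$. Pairings $(f,u)=\int fu$ are **bilinear**. For a row $\Phi$ of functions, $\Phi^Tf$ is the column with entries $(\Phi_j,f)$.

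With $t=\ln r$ and $j\le n$, set
$$p_j^\pm(t)=\begin{cases}(2\sigma_j)^{-1/2}e^{\pm i\sigma_jt},&\sigma_j>0,\\ 2^{-1/2}(1\pm it),&\sigma_j=0,\end{cases}\qquad P_j^\pm=r^{1-d/2}p_j^\pm e_j .$$
Call $u$ *tempered* if $u\in H^1_{\rm loc}$ and $u\in Y_\mu$ for every $\mu>0$.

**Proposition 1.** The following hold for some $\eta>0$.

(a) Near infinity, each tempered solution of $Hu=0$ equals $P^-a+P^+b$ modulo $Y_{-\eta}$, with $a,b\in\mathbb C^n$. Every $a$ occurs, and $b=Ua$ for a symmetric unitary matrix $U$.

(b) The space $\mathcal N$ of solutions with $a=0$ has a finite real basis $\Psi=(\psi_l)$ such that, near infinity,
$$\psi_l-\phi_l\in Y_{-\mu_l-\eta},\qquad \phi_l=r^{1-d/2-\mu_l}c_l(\omega).$$
Each $\psi_l$ is of one of two types.

* *Resonance states.* Here $0<\mu_l\le1$, $Ac_l=\mu_l^2c_l$, and the $c_l$ are orthonormal.
* *Eigenfunctions.* Here we set $\mu_l=1$ and $c_l=0$. They form an orthonormal basis of $\ker_{L^2}H$ and are orthogonal to the resonance states with $\mu_l=1$.

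Write
$$R(\kappa)=(H+\kappa^2)^{-1},\qquad k=|\kappa|,\qquad \tau=\ln(2/\kappa),\qquad \operatorname{Re}\kappa\ge0.$$
For imaginary $\kappa$, $R(\kappa)$ means the limit from $\operatorname{Re}\kappa>0$. From now on $\gamma$ is Euler's constant. Define $\Lambda=\operatorname{diag}(\lambda_j)_{j\le n}$ and $\Xi=\operatorname{diag}(\xi_j)_{j\le n}$ by
$$\lambda_j=\frac{\Gamma(i\sigma_j)}{\Gamma(-i\sigma_j)}e^{2i\sigma_j\tau},\qquad \xi_j=\frac{\sqrt{2/\sigma_j}}{\Gamma(-i\sigma_j)}e^{i\sigma_j\tau}\qquad(\sigma_j>0),$$
$$\lambda_j=\frac{\tau-\gamma-i}{\tau-\gamma+i},\qquad \xi_j=\frac{\sqrt2}{\tau-\gamma+i}\qquad(\sigma_j=0).$$
Put $m(\kappa)=1+\|(I-U\Lambda)^{-1}\|$ and $D=\operatorname{diag}(k^{\mu_l})$.

Finally, let $M_0(\kappa)$ be the block diagonal matrix, indexed by the $\psi_l$, with these blocks:

* $\dfrac{2\Gamma(1-\mu_l)}{\Gamma(\mu_l)}(\kappa/2)^{2\mu_l}$ for each resonance state with $\mu_l<1$;
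* $\kappa^2(\tau-\gamma+B)$ on the resonance states with $\mu_l=1$, where $B_{ll'}=\int(\psi_l\psi_{l'}-1_{r>1}\phi_l\phi_{l'})\,dx$;
* $\kappa^2I$ on the eigenfunctions.

### New results

**Theorem A (resolvent).** There are an operator $R_0$ and a row $\Phi$ of tempered solutions, asymptotic to $P^-+P^+U$, with the following property. Let $s>1$ and
$$0<\beta<\min(s-1,\epsilon,2,2\nu_*).$$
There is $\delta>0$ such that, for small $k$ with $m(\kappa)\le k^{-\delta}$, the resolvent exists and
$$R(\kappa)=R_0+i\Phi\Lambda(I-U\Lambda)^{-1}\Phi^T+\Psi_\kappa M_\kappa^{-1}\Psi_\kappa^T+O(m^2k^\beta)\tag{1}$$
in $\mathcal B(L^2_s,L^2_{-s})$. The third term is absent if $\mathcal N=0$. In general,
$$(\Psi_\kappa-\Psi)D^{-1}=O(k^\delta)\ \text{ in }L^2_{-s},\qquad D(M_\kappa^{-1}-M_0^{-1})D=O(k^\delta).\tag{2}$$

By Lemma 6, the condition on $m$ excludes only exponentially small neighbourhoods of the real zeros of $\tau\mapsto\det(I-U\Lambda)$. Thus (1) covers the positive axis and also the gaps between negative eigenvalues.

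The oscillating channels interact through $U$, and they decouple from $\mathcal N$ at leading order. The errors in (2) are relative ones, so the third term of (1) is not made explicit up to $o(1)$. However, its matrix elements between functions annihilating $\mathcal N$ are $O(k^{2\delta})$.

For $k>0$, say that $u$ has *amplitudes* $(g^-,g^+)$ if
$$u=(2\pi k)^{-1/2}r^{(1-d)/2}\big(e^{-i(kr-\pi/4)}g^-+e^{i(kr-\pi/4)}g^+\big)+u',$$
where $\int_{1<r<L}|u'|^2=o(L)$. Solutions of $Hu=k^2u$ satisfy $g^+=\Sigma(k)g^-$ with $\Sigma(k)$ unitary. The usual scattering matrix is $i^{d-2}\Sigma(k)\mathcal J$, where $\mathcal Jg(\omega)=g(-\omega)$; see [Ya].

**Theorem B (scattering matrix).** Let $\kappa=-ik$ and
$$\Sigma_0(k)=\Big[-\Xi(I-U\Lambda)^{-1}(U-\bar\Lambda)\bar\Xi^{-1}\Big]\oplus\bigoplus_{j>n}e^{-i\pi\nu_j}.$$
Let $C_1$ be the row of the profiles $c_l$ of the resonance states with $\mu_l=1$. Then, for some $\delta>0$,
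$$\Sigma(k)=\Sigma_0(k)+2i\sum_{\mu_l<1}\sin(\pi\mu_l)\,c_lc_l^T+i\pi C_1(\tau-\gamma+B)^{-1}C_1^T+O(k^\delta)$$
in operator norm on $L^2(S^{d-1})$.

**Theorem C (eigenvalues).** Suppose $A$ has a negative eigenvalue. Let $E_1\le E_2\le\cdots$ be the negative eigenvalues of $H$. Let $\zeta_1\le\zeta_2\le\cdots$ be the positive zeros of $\tau\mapsto\det(I-U\Lambda)$. Count both with multiplicity. Both sequences are infinite, and for some $j_0\in\mathbb Z$ and $\delta>0$,
$$E_{j+j_0}=-4e^{-2\zeta_j}\big(1+O(e^{-\delta\zeta_j})\big).$$

For $n=1$ this gives the geometric law of [HM] in every dimension, for non-compactly supported $V$, and with a rate. For $n=2$ that law can fail completely.

**Theorem D.** Suppose $n=2$, $\sigma_2>0$ and $\sigma_1/\sigma_2\notin\mathbb Q$. Smooth $q$ with these properties exist for every $d\ge2$. If $U_{11}U_{12}\ne0$, then no subsequence satisfies $E_{j_p}\sim-c\theta^p$ with $c>0$ and $0<\theta<1$. The condition $U_{11}U_{12}\neq0$ can always be achieved by an arbitrarily small $C_c^\infty$ perturbation of $W$.

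**Comparison in the radial case.** For radial $W$ the proofs apply within one supercritical sector. There $n=1$, $\mathcal N=0$ by [SW, Lemma 4.2], and $\nu_*$ plays no role. Theorem A becomes the main theorem of [SW], with the barrier $\epsilon/2$ replaced by $\epsilon$. The endpoint $\beta=2$ is also allowed there if $\min(s-1,\epsilon)>2$, by (9) below. Theorem B gives the phase shift
$$-\sigma_1\ln k-\arg(1-U\lambda_1)+\text{const}+O(k^\delta),$$
which is their formula with a rate.

**Credit for methods.** The matrix $U$ is an analogue of the augmented scattering matrix of [NP] and of the matrices of quantum defect theory. Gluing a Bessel model at infinity follows [SW]. Identities (18) and (21) are Kohn-type variational identities. The eigenphase argument in Lemma 6 comes from quantum graphs [KoS].

## 2. Zero energy

Fix $\eta>0$ such that $4\eta$ is smaller than $\epsilon$ and smaller than all distances between distinct points of
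$$\{0,1\}\cup\{\nu_j:j>n,\ \nu_j\le2\}.$$
Let $0<\alpha<\eta/2$, $X=X_\alpha$ and $Y=Y_\alpha$. For Theorem A we also require $\alpha\le s-1$ and $\alpha+\beta<\epsilon$.

Put $\mathcal L=-\Delta+q/r^2$. If $u=r^{1-d/2}w$ and $f=r^{-1-d/2}g$, then $(\mathcal L+\kappa^2)u=f$ reads
$$(-\partial_t^2+A+\kappa^2e^{2t})w=g.$$
We call $w$ and $g$ the *cylinder forms* of $u$ and $f$. On $r>1$, $u\in Y_\mu$ means $w\in e^{\mu t}L^2$, and $f\in X_\mu$ means $g\in e^{-\mu t}L^2$. Also $fu\,dx=gw\,dt\,d\omega$. Channel components and kernels always refer to cylinder forms.

We use the interior elliptic estimate freely: the local $H^1$ norm of a solution is bounded by the $L^2$ norms of the solution and the source on a slightly larger set. On slabs $t_0<t<t_0+1$ its constant is uniform as long as $ke^{t_0}$ is bounded.

Let $\chi$ be a smooth radial cutoff that vanishes for $r\le2$ and equals $1$ near infinity. Put
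$$Q=\mathcal L\chi-\chi H=[-\Delta,\chi]-\chi V,\qquad \tilde Q=\chi\mathcal L-H\chi=-[-\Delta,\chi]-\chi V.$$
Multiplication by $\chi V$ maps $Y_\mu$ to $X_{\epsilon-\mu}$. With $t_<=\min(t,t')$ and $t_>=\max(t,t')$, let $G_0$ have channel kernels
$$g_j^0=ip_j^-(t_<)p_j^+(t_>)\quad(j\le n),\qquad g_j^0=\frac{e^{-\nu_j|t-t'|}}{2\nu_j}\quad(j>n).$$
Note that $p_j^-(p_j^+)'-(p_j^-)'p_j^+=i$.

**Lemma 2.** Let $u\in Y\cap H^1_{\rm loc}$ and $h=\mathcal L(\chi u)\in X_\mu$, where $\mu>0$ is not one of the $\nu_j$. Put $a=-i(P^+)^Th$ and $b=i(P^-)^Th$. Then on $r>1$,
$$\chi u=G_0h+P^-a,\tag{3}$$
$$\chi u=P^-a+P^+b+\sum_{j>n,\ \nu_j<\mu}z_jr^{1-d/2-\nu_j}e_j+u',\tag{4}$$
where the $z_j$ are constants and $\|u'\|_{Y_{-\mu}}\le C\|h\|_{X_\mu}$.

*Proof.* The components $w_j$ of $\chi u$ vanish for $t\le0$ and solve $-w_j''+\nu_j^2w_j=h_j$. For $j\le n$, variation of constants gives
$$w_j(t)=i\int_{-\infty}^t\big[p_j^+(t)p_j^-(t')-p_j^-(t)p_j^+(t')\big]h_j(t')\,dt'.$$
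For $j>n$, the function $w_j-(G_0h)_j$ is a homogeneous solution in $e^{\alpha|t|}L^2(\mathbb R)$. It vanishes because $\alpha<\nu_j$. This proves (3).

If $\nu_j>\mu$, Young's inequality bounds convolution with $g_j^0$ on $e^{-\mu t}L^2$ by $(\nu_j^2-\mu^2)^{-1}$. If $0<\nu_j<\mu$, set $z_j=(2\nu_j)^{-1}\int e^{\nu_jt}h_j$. In these channels, and for $j\le n$, the remainder in (4) is
$$\int_t^\infty\frac{\sinh\nu_j(t-t')}{\nu_j}\,h_j(t')\,dt',$$
with kernel $t-t'$ if $\nu_j=0$. Young's inequality applies again. ∎

Let $\mathcal D=\{u\in Y\cap H^1_{\rm loc}:Hu\in X\}$, which is complete in the graph norm. For $u\in\mathcal D$ we have $h=\chi Hu+Qu\in X$, so Lemma 2 applies with $\mu=\alpha$. It shows that $u$ is tempered and that $a(u)$ and $b(u)$ are bounded maps, independent of $\chi$. Together with Rellich's theorem, it shows that $\mathcal D\hookrightarrow Y$ is compact.

The remainder in (4) has exponentially small $H^1$ norm on distant slabs. Integration by parts with a cutoff on such a slab therefore gives
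$$(Hu,v)-(u,Hv)=i\big(a(u)\cdot b(v)-b(u)\cdot a(v)\big),\qquad u,v\in\mathcal D.\tag{5}$$
Since $a(\bar u)=\overline{b(u)}$, solutions of $Hu=0$ satisfy $|a(u)|=|b(u)|$. Thus $b=0$ on $\mathcal N$, and $\mathcal N$ is closed under conjugation. By the compact embedding, $\mathcal N$ is finite dimensional.

*Proof of Proposition 1(b).* Every $\psi\in\mathcal N$ lies in $Y_{-\alpha}$. If $\psi\in Y_{-\mu}$, then $\mathcal L(\chi\psi)=Q\psi\in X_{\mu+\epsilon}$. Iterating (4) gives one of two outcomes. Either $\psi\in Y_{-1-\eta}\subset L^2$, or
$$\psi-\chi r^{1-d/2-\mu}c\in Y_{-\mu-\eta}$$
for some $\mu\in(0,1]$ and some nonzero $c\in\ker(A-\mu^2)$. In the second case $\psi\notin L^2$.

Filter $\mathcal N$ by $\mu$. At each level choose real elements whose profiles form an orthonormal basis of the profiles that occur. Complete them by a real orthonormal basis of $\ker_{L^2}H\subset\mathcal N$. The pairing of an eigenfunction with a state having $\mu=1$ converges absolutely. We can therefore subtract eigenfunctions from these states to obtain orthogonality. ∎

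Choose a row $F$ of real $C_c^\infty$ functions with $F^T\Psi=I$. From now on take $\chi=0$ near $\operatorname{supp}F$. Set
$$H'=H+FF^T,\qquad \mathcal D_0=\{u\in\mathcal D:a(u)=0\}.$$

**Lemma 3.** The map $H':\mathcal D_0\to X$ is an isomorphism.

*Proof.* Suppose $u\in\mathcal D$ and $H'u=0$. Pairing with $\Psi$ and using (5) gives $F^Tu=0$, so $Hu=0$. If also $a(u)=0$, then $u\in\mathcal N$, and hence $u=0$.

The range is closed, because $\|u\|_{\mathcal D}\le C(\|H'u\|_X+\|u\|_Y)$ and the embedding into $Y$ is compact.

Let $v\in Y$ annihilate the range. Elliptic regularity gives $v\in H^2_{\rm loc}(r>1)$. Testing against $(1-\chi)u$ with $u\in\operatorname{Dom}H$ gives $|(Hu,(1-\chi)v)|\le C\|u\|_{L^2}$. So $(1-\chi)v\in\operatorname{Dom}H$. It follows that $v\in\mathcal D$ and $H'v=0$. Taking $u=\chi P_j^+$ in (5) gives $a(v)=0$. Hence $v=0$. ∎

Let $R_0$ be the inverse in Lemma 3, and put
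$$Z=H'\chi P^-,\qquad \Phi=\chi P^--R_0Z,\qquad U=b(\Phi).\tag{6}$$
Then $a(\Phi)=I$ and $H'\Phi=0$. The first step of the last proof gives $H\Phi=0$. The identity $|a|=|b|$ makes $U$ unitary, and (5) makes it symmetric. Lemma 2 with $\mu=\eta$ completes the proof of Proposition 1(a).

These objects do not depend on $\alpha$, by uniqueness. Applying (5) to $R_0f$ and $\Phi_j$ gives
$$b(R_0f)=i\Phi^Tf.\tag{7}$$

## 3. A parametrix on the closed half-plane

For $j\le n$, let $p^\pm_{j,\kappa}$ solve $-w''+\nu_j^2w+\kappa^2e^{2t}w=0$ with $p^\pm_{j,\kappa}-p_j^\pm\to0$ as $t\to-\infty$. The small-argument expansion of the Bessel function $K_\nu$ gives
$$y_j:=p^+_{j,\kappa}+\lambda_jp^-_{j,\kappa}=\xi_jK_{\nu_j}(\kappa r).\tag{8}$$
For small $k$ and $t\ge0$, the Bessel series and the large-argument asymptotics give
$$\begin{gathered}|p^\pm_{j,\kappa}-p_j^\pm|\le C(1+t)(kr)^2\quad(kr\le1),\\ |p^\pm_{j,\kappa}|\le C(1+t)e^{r\operatorname{Re}\kappa},\qquad |y_j|\le C(1+t)e^{-r\operatorname{Re}\kappa}.\end{gathered}\tag{9}$$
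For $\sigma_j=0$ we used that $|\tau|\le C(1+t)$ when $kr\ge1$. Note that $\Lambda$ is bounded for small $k$.

Let $G_\kappa$ have channel kernels
$$g_j=ip^-_{j,\kappa}(t_<)y_j(t_>)\quad(j\le n),\qquad g_j=I_{\nu_j}(\kappa r_<)K_{\nu_j}(\kappa r_>)\quad(j>n).$$
Then $(\mathcal L+\kappa^2)G_\kappa=I$. On $r>1$ define
$$\mathcal E_\kappa=G_\kappa-G_0-iP^-\Lambda(P^-)^T.$$

**Lemma 4.** Let $0<\beta<\min(2,2\nu_*)$ and $\beta'>\beta$. Then $\mathcal E_\kappa:X_{\beta'}\to Y_{\beta'}$ is norm continuous in $\kappa\neq0$ and is $O(k^\beta)$. The same holds with values in $H^1$ near $\operatorname{supp}\nabla\chi$.

*Proof.* For fixed $\nu_j>0$, the standard Bessel asymptotics show that $g_j$ is bounded in $\kappa,t,t'$. We claim that $|g_j|\le1$ if $\nu=\nu_j\ge1/2$.

Write $H^{(1)}_\nu(x)=N(x)e^{i\varphi(x)}$ with $N>0$ and $\varphi(0+)=-\pi/2$. The function $xN(x)^2$ is nonincreasing [Wat, §13.74]. By the Wronskian, $\varphi'=2/(\pi xN^2)$, so $\varphi'$ is nondecreasing. Therefore
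$$|J_\nu(x)|\le N(x)\big(\varphi(x)+\pi/2\big)\le N(x)\,x\varphi'(x)=\frac2{\pi N(x)}.$$
Since $N$ decreases, $|J_\nu(x)H_\nu^{(1)}(x')|\le2/\pi$ for $x\le x'$. This is the claim for imaginary $\kappa$. The Phragmén–Lindelöf principle extends it to the half-plane.

For $\nu_j\ge3$ we have
$$g_j(t,t')-g_j^0(t,t')=-\kappa^2\int_{\mathbb R} g_j^0(t,t'')e^{2t''}g_j(t'',t')\,dt''.$$
Indeed, the two sides differ by a solution of $w''=\nu_j^2w$ that is $O(1+e^{2t})$, and such a solution vanishes. Hence
$$|g_j-g_j^0|\le k^2e^{2t}/(\nu_j^2-4).\tag{10}$$

It follows that every channel kernel of $\mathcal E_\kappa$ is bounded by
$$C(1+t)(1+t')(kr_>)^\beta,\qquad t,t'\ge0,$$
with $C$ independent of $j$. For $kr_>\ge1$, use (9) and the uniform bound on $g_j$ for $j>n$. For $kr_>\le1$, use (9), (10), and the Bessel series in the finitely many other channels. Taking weighted Hilbert–Schmidt norms in each channel gives the operator bound.

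Each channel is norm continuous by dominated convergence. By (10) and $|g_j|\le1$, the channel norms tend to zero as $j\to\infty$, uniformly in $\kappa$. This gives continuity. The $H^1$ statement follows from $\mathcal L\mathcal E_\kappa=-\kappa^2G_\kappa$ and the interior estimate. ∎

**Lemma 5.** Let $\Pi$ be a finite sum of operators $f_1f_2^T$ with $f_1\in X$ and $f_2\in C_c^\infty$. On a relatively open set of $\kappa$, suppose that $\mathcal R_\kappa:X\to\mathcal D$ is norm continuous and satisfies
$$(H+\Pi)\mathcal R_\kappa=I,\qquad a(\mathcal R_\kappa f)=\Lambda\, b(\mathcal R_\kappa f),\qquad \|\mathcal R_\kappa\|\le Cm_1,$$
where $1\le m_1\le k^{-\alpha/4}$. Then for small $k$ the inverse $(H+\Pi+\kappa^2)^{-1}$ exists, as a boundary value if $\operatorname{Re}\kappa=0$. It differs from $\mathcal R_\kappa$ by $O(m_1^2k^{\alpha/2})$ in $\mathcal B(X,Y)$. With $s,\beta$ as in Theorem A, it differs from $\mathcal R_\kappa$ by $O(m_1^2k^\beta)$ in $\mathcal B(L^2_s,L^2_{-s})$.

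*Proof.* Put $u=\mathcal R_\kappa f$ and
$$h=\mathcal L(\chi u)=\chi(f-\Pi u)+Qu.$$
By (3) and $a=\Lambda b$, we have $\mathcal E_\kappa h=G_\kappa h-\chi u$. Hence $(\mathcal L+\kappa^2)\mathcal E_\kappa h=-\kappa^2\chi u$. Setting $\mathcal Pf=u+\chi\mathcal E_\kappa h$, we obtain
$$(H+\Pi+\kappa^2)\mathcal P=I+\mathcal K,\qquad \mathcal Kf=\kappa^2(1-\chi^2)u+(\Pi\chi-\tilde Q)\mathcal E_\kappa h.$$
By Lemma 4, both $\|\mathcal K\|_{X\to X}$ and $\|\mathcal P-\mathcal R_\kappa\|_{X\to Y}$ are $O(m_1k^{\alpha/2})$. So $\mathcal P(I+\mathcal K)^{-1}$ is a continuous right inverse, and it satisfies the first estimate.

Let $\operatorname{Re}\kappa>0$ and $v=\mathcal P(I+\mathcal K)^{-1}f$. Since $\chi WY\subset L^2$, we have $(-\Delta+\kappa^2)\chi v\in L^2$. The Fourier transform gives $\chi v\in H^2$, so $v\in\operatorname{Dom}H$. Thus $H+\Pi+\kappa^2$ has dense range. It is Fredholm of index zero, because $\sigma_{\rm ess}(H)=[0,\infty)$. It is therefore invertible.

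For the second estimate choose $\beta<\beta'\le\min(s-1,\epsilon-\alpha)$. If $\|f\|_{L^2_s}\le1$, then $\|h\|_{X_{\beta'}}\le Cm_1$. Lemma 4 gives
$$\|\mathcal E_\kappa h\|_{Y_{\beta'}}+\|\mathcal Kf\|_X\le Cm_1k^\beta.$$
Now use $\mathcal P(I+\mathcal K)^{-1}=\mathcal P-\mathcal P(I+\mathcal K)^{-1}\mathcal K$. ∎

## 4. Proof of Theorem A

Take $\delta=\alpha/8$. By (6) and (7), the operator
$$\mathcal R_\kappa=R_0+i\Phi\Lambda(I-U\Lambda)^{-1}\Phi^T$$
satisfies $H'\mathcal R_\kappa=I$, $b(\mathcal R_\kappa f)=i(I-U\Lambda)^{-1}\Phi^Tf$ and $a=\Lambda b$. Lemma 5 therefore applies to $R'=(H'+\kappa^2)^{-1}$, with $m_1=m$. In particular $\|R'\|_{X\to Y}\le Cm$. Since $H'$ is real and self-adjoint, $R'$ is symmetric for the bilinear pairing.

Set $\Psi_\kappa=R'F$ and $M_\kappa=I-F^TR'F$. Whenever $M_\kappa$ is invertible,
$$R(\kappa)=R'+\Psi_\kappa M_\kappa^{-1}\Psi_\kappa^T.\tag{11}$$
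It remains to prove invertibility and (2). Lemma 5 is too weak for this when $\epsilon$ is small, so we use quasimodes.

**Step 1: cutoff identities.** Let $\vartheta=\vartheta_0(kr)$, where $\vartheta_0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put
$$\mathcal T=[-\Delta,\vartheta]+\kappa^2\vartheta.$$
Suppose $Hu=0$ and $u=\chi y^0+u'$ with $\mathcal Ly^0=0$. If $(\mathcal L+\kappa^2)y=0$, then
$$(H+\kappa^2)(\chi y+\vartheta u')=\tilde Q(y^0-y)-(1-\vartheta)\tilde Qy^0+\mathcal Tu'.\tag{12}$$

Say that $u$ has *order* $\mu$ if, uniformly in $\kappa$, it is bounded in $L^2(r<e)$ and its cylinder form has $H^1$ norm $O(e^{-\mu t_0})$ on the slabs $t_0<t<t_0+1$ with $1\le t_0\le\ln(2/k)$. Let $u$ and $v$ have orders $\mu$ and $\mu'$. Summing over slabs gives
$$\|\mathcal Tu\|_X=O(k^{\mu-\alpha})\ \text{ if }\mu<2,\qquad (\mathcal Tu,v)=O(k^{\mu+\mu'})\ \text{ if }\mu+\mu'<2.\tag{13}$$
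The commutator part of $\mathcal T$ obeys these bounds for all orders.

Let $\rho=(H+\kappa^2)v\in X$. We have $\|(1-\vartheta)\psi_l\|_Y=O(k^{\mu_l})$ and $(H+\kappa^2)\vartheta\psi_l=\mathcal T\psi_l$. Therefore
$$(\psi_l,\rho)=(\mathcal T\psi_l,v)+O(k^{\mu_l}\|\rho\|_X).\tag{14}$$

Finally, let $(\mathcal L+\kappa^2)y=0$ for $r>0$, and let $w(t)$ be the pairing of the cylinder form of $y$ with $c_l$. Since $\mathcal T\phi_l=(\mathcal L+\kappa^2)\vartheta\phi_l$, integration by parts gives
$$\int_{r>1}(\mathcal T\phi_l)\,y\,dx=-\mu_lw(0)-w'(0).\tag{15}$$

**Step 2: quasimodes.** Let $\hat K_\mu(z)=2(z/2)^\mu K_\mu(z)/\Gamma(\mu)$, so that $\hat K_\mu(0)=1$. Define
$$\phi_{l,\kappa}=\hat K_{\mu_l}(\kappa r)\phi_l,\qquad \psi_l'=\psi_l-\chi\phi_l,$$
$$\tilde\psi_l=\chi\phi_{l,\kappa}+\vartheta\psi_l',\qquad \rho_l=(H+\kappa^2)\tilde\psi_l.$$
By Proposition 1(b) and $H\psi_l'=\tilde Q\phi_l$, the function $\psi_l'$ has order $\mu_l+\eta$. The functions $\chi\phi_l$ and $\chi\phi_{l,\kappa}$ have order $\mu_l$.

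The Bessel series for $|z|\le1$ and the bound $\hat K_\mu(z)=O(|z|^{\mu-1/2})$ for $|z|\ge1$ give
$$|\hat K_{\mu_l}(z)-1|\le C|z|^{\mu_l+\alpha/2}\qquad(\operatorname{Re}z\ge0).$$
With (12), (13) and $\eta>2\alpha$, this yields
$$\|\tilde\psi_l-\psi_l\|_Y+\|\rho_l\|_X=O(k^{\mu_l+\alpha/2}).\tag{16}$$
We claim that
$$(\tilde\psi_l,\rho_{l'})=(M_0)_{ll'}+O(k^{\mu_l+\mu_{l'}+\alpha/2}).\tag{17}$$
By (14) and (16), it suffices to compute $(\mathcal T\psi_l,\tilde\psi_{l'})$. Formula (15) gives
$$\mathcal I_{ll'}:=\int_{r>1}(\mathcal T\phi_l)\phi_{l',\kappa}=-(c_l,c_{l'})\,\kappa\hat K'_{\mu_l}(\kappa).$$
The Bessel series give
$$-\kappa\hat K_\mu'(\kappa)=\begin{cases}\dfrac{2\Gamma(1-\mu)}{\Gamma(\mu)}(\kappa/2)^{2\mu}+O(k^2),&\mu<1,\\[2mm] \kappa^2(\tau-\gamma)+O(k^4|\tau|),&\mu=1.\end{cases}$$

Suppose first that $\mu_l+\mu_{l'}<2$. Then $\mu_l+\mu_{l'}+2\eta<2$. By (13), the terms containing $\psi_l'$ or $\psi'_{l'}$ are $O(k^{\mu_l+\mu_{l'}+\eta})$. Replacing $\chi$ by $1_{r>1}$ in the remaining term costs $O(k^2)$. This proves (17) in this case.

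Now let $\mu_l=\mu_{l'}=1$. The commutator terms containing $\psi'_l$ or $\psi'_{l'}$ are $O(k^{2+\eta})$, so
$$(\mathcal T\psi_l,\tilde\psi_{l'})-\mathcal I_{ll'}=\kappa^2\int\vartheta\big[(\chi\psi_l-1_{r>1}\phi_l)\phi_{l',\kappa}+\vartheta\psi_l\psi'_{l'}\big]+O(k^{2+\eta}).$$
The slab at $t_0$ contributes $O(e^{-\eta t_0})$ to the integral. Replacing $\vartheta$ and $\hat K_1(\kappa r)$ by $1$ changes this contribution by $O(e^{-\eta t_0}\min(1,ke^{t_0}))$. Hence the integral equals
$$\int(\psi_l\psi_{l'}-1_{r>1}\phi_l\phi_{l'})+O(k^\eta).$$
With the orthogonality in Proposition 1(b), this proves (17).

**Step 3: inversion.** We have $\tilde\Psi=\Psi$ on $\operatorname{supp}F$. So $(H'+\kappa^2)\tilde\Psi=\rho+F$, where $\rho=(\rho_l)$. For $\operatorname{Re}\kappa>0$ the quasimodes lie in $\operatorname{Dom}H$, and the symmetry of $R'$ gives
$$\Psi_\kappa=\tilde\Psi-R'\rho,\qquad M_\kappa=\tilde\Psi^T\rho-\rho^TR'\rho.\tag{18}$$
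These identities extend to imaginary $\kappa$ by continuity. By (16) and (17),
$$(\Psi_\kappa-\Psi)D^{-1}=O(mk^{\alpha/2}),\qquad D^{-1}(M_\kappa-M_0)D^{-1}=O(k^{\alpha/2}+mk^\alpha).\tag{19}$$
The matrix $DM_0^{-1}D$ is bounded. A Neumann series now gives the invertibility of $M_\kappa$ and (2). ∎

## 5. Proof of Theorem C

Let $\mathcal Z$ be the set of real zeros of $\tau\mapsto\det(I-U\Lambda)$.

**Lemma 6.** For $\operatorname{Re}\tau$ large and $|\operatorname{Im}\tau|\le\pi/2$,
$$m\le \frac{C|\tau|^2}{|\operatorname{Im}\tau|},\qquad m\le\frac{C|\tau|^4}{\min(1,\operatorname{dist}(\tau,\mathcal Z))}.$$
The number of zeros in $[0,L]$, with multiplicity, is $\frac L\pi\sum_{j\le n}\sigma_j+O(1)$.

*Proof.* If $\pm\operatorname{Im}\tau>0$, then $\|\Lambda^{\pm1}\|\le1-c|\operatorname{Im}\tau|/|\tau|^2$. This gives the first bound.

For real $\tau$ the matrix $U\Lambda$ is unitary and analytic. It has analytic eigenvalues $e^{i\theta_j}$ and unit eigenvectors $v_j$, and
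$$\theta_j'=\langle v_j,-i\Lambda^{-1}\Lambda'v_j\rangle.$$
The diagonal entries of $-i\Lambda^{-1}\Lambda'$ are $2\sigma_j$ if $\sigma_j>0$, and $2/(1+(\tau-\gamma)^2)$ otherwise. Hence
$$\theta_j'\ge c\langle\tau\rangle^{-2},\qquad \sum\theta_j'=2\sum\sigma_j+O(\langle\tau\rangle^{-2}).$$
Since the determinant is $\prod(1-e^{i\theta_j})$, the counting formula follows.

Put $d_0=\min(1,\operatorname{dist}(\tau,\mathcal Z))$. For real $\tau$, monotonicity of the $\theta_j$ gives $m\le C|\tau|^2/d_0$. As $\Lambda'$ is bounded, a Neumann series extends this to $|\operatorname{Im}\tau|\le c_1d_0/|\tau|^2$ with $c_1$ small. Elsewhere use the first bound. ∎

Consider the union of the intervals $|\tau-\zeta_j|\le e^{-\delta\zeta_j/2}$, with $\delta=\alpha/8$. By the counting formula, each distant component $\mathcal I$ contains boundedly many zeros. Its length is therefore $O(e^{-\delta\zeta_j/2})$ for any $\zeta_j\in\mathcal I$.

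By Lemma 6, $m\le k^{-\delta}$ at distant real points outside the union. Theorem A shows that these points give no eigenvalues. The same bound on $m$ holds on the boundary $\mathcal C$ of the rectangle $\mathcal I+i[-1,1]$. The map $\tau\mapsto-\kappa^2=-4e^{-2\tau}$ is conformal from $|\operatorname{Im}\tau|<\pi/2$ onto $\mathbb C\setminus[0,\infty)$. So it suffices to show that $\mathcal C$ encloses equally many eigenvalues and zeros.

We use the Weinstein–Aronszajn formula [Ka, IV.6]. Under a finite-rank perturbation, the total algebraic multiplicity inside a contour changes by the winding number of the perturbation determinant.

The perturbation determinant from $H'$ to $H$ is $\det M_\kappa$. By (19) it equals $(1+o(1))\det M_0$ on $\mathcal C$. The function $\det M_0$ is holomorphic and nonzero on the rectangle. Thus $H$ and $H'$ have the same count.

We now compare $H'$ with a non-self-adjoint operator that has no small eigenvalues off $[0,\infty)$. The $2n$ functions in $\chi P^-$ and $\Phi$ are linearly independent, because $U$ is invertible. Choose a row $\Theta$ of $C_c^\infty$ functions with
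$$\Theta^T\chi P^-=\Theta^T\Phi=I,$$
and put $H''=H'-Z\Theta^T$, with $Z$ from (6). For $f\in X$ set
$$z=\Theta^TR_0f,\qquad c=z+\Lambda(i\Phi^Tf-Uz),\qquad u=R_0f-\Phi z+\chi P^-c.$$
Then $H'u=f+Zc$ and $\Theta^Tu=c$, so $H''u=f$. Moreover $b(u)=i\Phi^Tf-Uz$ and $a(u)=c-z=\Lambda b(u)$. Lemma 5 applies with $m_1=1$. Hence $H''+\kappa^2$ is invertible for all small $\kappa$ with $\operatorname{Re}\kappa>0$.

By (6) and (7), $\Theta^TR_0Z=0$ and $i\Phi^TZ=-U$. On $\mathcal C$, Lemma 5 therefore gives
$$I-\Theta^TR'Z=I+\Lambda(I-U\Lambda)^{-1}U+O(m^2k^{\alpha/2})=(I-\Lambda U)^{-1}(I+o(1)).$$
So the perturbation determinant from $H'$ to $H''$ is $(1+o(1))/\det(I-U\Lambda)$. Since $H''$ has no eigenvalues inside $\mathcal C$, the count for $H'$ equals the number of zeros.

Only finitely many eigenvalues and positive zeros lie outside the distant components. They account for the shift $j_0$. This proves the theorem, with $\delta/2$ in place of $\delta$. ∎

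## 6. Proof of Theorem B

Let $\kappa=-ik$. By Lemma 6, $m\le C|\tau|^2$, so Theorem A applies. We write $\tilde O$ for bounds that hold up to a fixed power of $|\tau|$. Let $g=\sum g_je_j$ be a finite sum with $\|g\|\le1$. All bounds below are uniform in $g$.

**Approximate scattering solutions.** By (8), $r^{1-d/2}y_je_j$ has amplitudes $(0,i\pi\xi_je_j)$. Its conjugate is incoming, and $\bar y_j=p^-_{j,\kappa}+\bar\lambda_jp^+_{j,\kappa}$. Put
$$z^-=(-i\pi\bar\Xi)^{-1}(g_j)_{j\le n},\qquad z^+=(I-U\Lambda)^{-1}(U-\bar\Lambda)z^-,\qquad c=z^-+\Lambda z^+.$$
Then $c=\tilde O(1)$ and $Uc=\bar\Lambda z^-+z^+$. Define
$$y=r^{1-d/2}\Big[\sum_{j\le n}(z_j^-\bar y_j+z_j^+y_j)e_j+\sum_{j>n}e^{-i\pi\nu_j/2}g_jJ_{\nu_j}(kr)e_j\Big].$$
This function solves $\mathcal Ly=k^2y$ and has amplitudes $(g,\Sigma_0g)$. In the first $n$ channels, the coefficient vectors of $p^-_\kappa$ and $p^+_\kappa$ are $c$ and $Uc$.

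Let
$$y^0=(P^-+P^+U)c,\qquad u'=\Phi c-\chi y^0,\qquad v_g=\chi y+\vartheta u',\qquad \rho_g=(H-k^2)v_g.$$
Use (9) and the bound $|J_\nu(x)|\le\min\{1,(x/2)^\nu/\Gamma(\nu+1)\}$. They show that the cylinder form of $y-y^0$ has $L^2(S^{d-1})$ norm
$$\tilde O\big((1+t)\min(1,kr)^{\min(2,\nu_*)}\big).$$
Up to powers of $|\tau|$, $\chi y$ has order $0$ and $u'$ has order $\eta$. So (12) and (13) give
$$\|v_g\|_Y=\tilde O(1),\qquad \|\rho_g\|_X=\tilde O(k^{\alpha/2}).$$

Next apply (14) to $v_g$. By (13), the terms containing $\psi_l'$ or $u'$ are $\tilde O(k^{\mu_l+\eta})$. Up to $\tilde O(k^2)$, the remaining term is (15) with
$$w(t)=e^{-i\pi\mu_l/2}(c_l,g)J_{\mu_l}(ke^t).$$
Therefore
$$(\psi_l,\rho_g)=-\frac{2}{\Gamma(\mu_l)}(\kappa/2)^{\mu_l}(c_l,g)+\tilde O(k^{\mu_l+\alpha/2}).\tag{20}$$

**Correction to an exact solution.** Let $u=R(\kappa)\rho_g$. Passing to the limit from $\operatorname{Re}\kappa>0$ gives $\chi u=(-\Delta-k^2-i0)^{-1}f$ with $f\in L^2_{1-\alpha}$. As $1-\alpha>1/2$, the asymptotics of the free resolvent [AH] show that $u$ has purely outgoing amplitudes. The corresponding asymptotics hold for $\partial_ru$.

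Hence $v_g-u$ is an exact solution with incoming amplitude $g$. Let $g'$ be another finite sum with $\|g'\|\le1$. Green's formula for $u$ and $v_{g'}$, averaged over large spheres, gives
$$(g',(\Sigma-\Sigma_0)g)=i\pi\big[(\rho_{g'},R(\kappa)\rho_g)-(v_{g'},\rho_g)\big].\tag{21}$$
Insert (11). The terms $(v_{g'},\rho_g)$ and $(\rho_{g'},R'\rho_g)$ are $\tilde O(k^{\alpha/2})$. By (2), (20) and $\Gamma(\mu)\Gamma(1-\mu)=\pi/\sin\pi\mu$, the remaining term in the bracket is
$$\frac2\pi\sum_{\mu_l<1}\sin(\pi\mu_l)(c_l,g')(c_l,g)+\big(g',C_1(\tau-\gamma+B)^{-1}C_1^Tg\big)+O(k^\delta).$$
Finite sums are dense in $L^2(S^{d-1})$, so the theorem follows. ∎

## 7. Proof of Theorem D

**Existence of $q$.** By first-order perturbation theory, the second eigenvalue of $-\Delta_{S^{d-1}}-\varepsilon\omega_d^2$ is simple for small $\varepsilon>0$. Take $q=-\varepsilon\omega_d^2-c$. For $c$ in an open interval we have $n=2$ and $\sigma_1>\sigma_2>0$. On that interval $\sigma_1/\sigma_2$ is continuous and nonconstant, so it takes irrational values.

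**No geometric subsequence.** Suppose $E_{j_p}\sim-c\theta^p$. By Theorem C there are $\tau_0\in\mathbb R$ and $h>0$ with $\operatorname{dist}(\tau_0+ph,\mathcal Z)\to0$. The function $\det(I-U\Lambda)$ is Lipschitz on $\mathbb R$, so its values at $\tau_0+ph$ tend to zero. That is,
$$1+A_1z_1^p+A_2z_2^p+A_3(z_1z_2)^p\longrightarrow0,$$
where $z_j=e^{2i\sigma_jh}$ and $|A_1|=|A_2|=|U_{11}|\in(0,1)$.

If $z_1z_2\ne1$, the Cesàro limit of the left side is $1$, $1+A_1$ or $1+A_2$. None of these is zero. If $z_1z_2=1$, irrationality gives $z_1^2\ne1$. After multiplication by $z_1^{-p}$, the Cesàro limit is then $A_1\ne0$. Both cases are contradictory.

**Achieving $U_{11}U_{12}\ne0$.** We first arrange $\mathcal N=0$. Take $0\le v\in C_c^\infty$, positive on $\operatorname{supp}F$. Suppose $\psi_\varepsilon$ is a nonzero real element of the space $\mathcal N$ for $W+\varepsilon v$.

Then $v\psi_\varepsilon\ne0$. Otherwise $\psi_\varepsilon$ would lie in the original $\mathcal N$ and satisfy $F^T\psi_\varepsilon=0$, which forces $\psi_\varepsilon=0$. By (5), the functions $\sqrt v\,\psi_\varepsilon$ for distinct $\varepsilon$ are orthogonal. So $\mathcal N\ne0$ for at most countably many $\varepsilon$.

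Now assume $\mathcal N=0$, and let $v\in C_c^\infty$ be any real function. For small $\varepsilon$, the data of $W+\varepsilon v$ are, by (7),
$$\Phi_\varepsilon=(I+\varepsilon R_0v)^{-1}\Phi,\qquad U_\varepsilon=U-i\varepsilon\,\Phi^Tv\Phi+O(\varepsilon^2).$$
At most one of $U_{11}$ and $U_{12}$ vanishes.

If $U_{11}=0$, choose $v$ with $\int v\Phi_1^2\ne0$. If $U_{12}=0$, the cylinder form of $\Phi_j$ is asymptotic to $(p_j^-+U_{jj}p_j^+)e_j$. The ground state $e_1$ has no zeros, so $\Phi_1\Phi_2\not\equiv0$. In this case choose $v$ with $\int v\Phi_1\Phi_2\ne0$.

In either case both entries are nonzero for all small $\varepsilon\ne0$. ∎

## References

* [AH] S. Agmon, L. Hörmander, Asymptotic properties of solutions of differential equations with simple characteristics, *J. Analyse Math.* 30 (1976).
* [Ga] M. Gailitis, Influence of close coupling on the threshold behavior of the cross sections for the excitation of atoms by electrons, *Theoret. Math. Phys.* 3 (1970), 572–581.
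* [GD] M. Gailitis, R. Damburg, The influence of close coupling on the threshold behaviour of cross sections of electron-hydrogen scattering, *Proc. Phys. Soc.* 82 (1963).
* [GH] C. Guillarmou, A. Hassell, Resolvent at low energy and Riesz transform for Schrödinger operators on asymptotically conic manifolds I, II, arXiv:math/0701515, math/0703316.
* [HM] A. Hassell, S. Marshall, Eigenvalues of Schrödinger operators with potential asymptotically homogeneous of degree −2, arXiv:math/0510617.
* [JNW] X. Jia, F. Nicoleau, X. P. Wang, A new Levinson's theorem for potentials with critical decay, arXiv:1007.1608.
* [Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer.
* [KiS] W. Kirsch, B. Simon, Corrections to the classical behavior of the number of bound states of Schrödinger operators, *Ann. Physics* 183 (1988).
* [KoS] T. Kottos, U. Smilansky, Periodic orbit theory and spectral statistics for quantum graphs, *Ann. Physics* 274 (1999).
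* [NP] S. A. Nazarov, B. A. Plamenevsky, *Elliptic Problems in Domains with Piecewise Smooth Boundaries*, de Gruyter, 1994.
* [SW] E. Skibsted, X. P. Wang, Two-body threshold spectral analysis, the critical case, arXiv:1006.2676.
* [SW2] E. Skibsted, X. P. Wang, *Spectral Analysis of N-Body Schrödinger Operators at Two-Cluster Thresholds*, Springer, 2024.
* [Va] A. Vasy, Resolvent near zero energy on Riemannian scattering (asymptotically conic) spaces, a Lagrangian approach, arXiv:1905.12809.
* [Wa] X. P. Wang, Asymptotic expansion in time of the Schrödinger group on conical manifolds, *Ann. Inst. Fourier* 56 (2006).
* [Wat] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge, 1944.
* [Ya] D. R. Yafaev, *Mathematical Scattering Theory: Analytic Theory*, AMS, 2010.
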